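\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\allowdisplaybreaks

\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Usf}{{\mathsf U}}
\newcommand{\Ssf}{{\mathsf S}}
\newcommand{\Tsf}{{\mathsf T}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Asf}{{\mathsf A}}
\newcommand{\Dsf}{{\mathsf D}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Is}{{\mathscr I}}
\newcommand{\F}{{\mathbb F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Secure Aggregation with Uncoded Groupwise Keys:\\
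The Communication and Key Rate Region\\ under Dropouts and Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure aggregation, a server computes the sum of the inputs of the surviving
users and must learn nothing else. This paper studies the two-round information
theoretic problem with $\Ksf$ users, of which at least $\Usf$ survive and at
most $\Tsf$ collude with the server. The keys are mutually independent, and each
is held by a group of $\Ssf$ users. Earlier work on this model treats either
$\Tsf=0$ or large groups, $\Ssf>\Ksf-\Usf$. We determine the capacity region for
all parameters, together with the minimum key size. Secure aggregation is
possible if and only if $\Tsf<\Usf$ and $2\leq\Ssf\leq\Ksf-\Tsf$. In that case,
with $\Asf=\binom{\Ksf-\Tsf-1}{\Ssf-1}$ and
$\Dsf=\Asf-\binom{\Ksf-\Usf-1}{\Ssf-1}$, the minimum first round rate is
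$\Asf/\Dsf$, the minimum second round rate is $1/(\Usf-\Tsf)$, the minimum size
of a key is $\Ssf/\Dsf$ per input symbol, and one scheme attains all three. The
scheme is explicit and works over any field with at least $\Ksf$ elements. We
also determine the whole region when keys of all group sizes are available, with
a separate budget for each size: time sharing among the schemes for single sizes
is optimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In federated learning, users train a model on their own data and a server
combines their updates. The server needs only the sum of the updates, and secure
aggregation~\cite{bonawitz} ensures that it learns only this sum. To this end,
the users mask their updates with keys shared in advance. Two effects complicate
the removal of the masks. A user may drop out after its masked update has been
received, and some users may reveal their keys to the server.

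Zhao and Sun~\cite{zhaosun} gave an information theoretic formulation with
$\Ksf$ users, at least $\Usf$ survivors and at most $\Tsf$ colluding users. The
users send masked inputs in a first round, at rate $\Rsf_1$. After learning who
survived, they help to unmask the sum in a second round, at rate $\Rsf_2$. If the
keys may be arbitrarily correlated and $\Tsf<\Usf$, the capacity region is
$\{\Rsf_1\geq1,\ \Rsf_2\geq1/(\Usf-\Tsf)\}$.

Wan, Yao, Sun, Ji and Caire~\cite{source} restricted the keys to be
\emph{uncoded and groupwise}: they are independent, and each is known to one
group of $\Ssf$ users. For $\Tsf=0$, their main theorem says that this
restriction costs nothing when $\Ssf>\Ksf-\Usf$. They named two remaining
problems, small groups ($\Ssf\leq\Ksf-\Usf$) and collusion. These problems were
then studied one at a time. Wan, Sun, Ji, Mi and Caire~\cite{capacity} found the
capacity region for every $\Ssf$ when $\Tsf=0$. Zhang, Liu, Wan, Sun, Ji and
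Caire~\cite{collusion} constructed schemes against collusion for large groups,
$\Ksf-\Usf<\Ssf\leq\Ksf-\Tsf$. To our knowledge, the region for small groups with
collusion has not been determined in general. Nor do we know of a tight converse
on the key size for general parameters, even when $\Tsf=0$.

Related results concern other models. Optimal groupwise key rates are known
without dropouts, for a single server~\cite{summation} and for decentralized and
hierarchical networks~\cite{decgroup,hiergroup}. Dropouts and collusion in such
networks are treated in~\cite{decdrop,hierdrop}. The cost of distributing the
keys is included in~\cite{yi}, again without dropouts, and pairwise keys are
shown there to be optimal.\footnote{The recent preprint~\cite{zhu} also studies
secure aggregation with dropouts. We could not consult its full text and do not
compare with it. In view of~\cite{yi}, it may overlap with the pairwise case
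$\Ssf=2$ of our results, for which we claim no priority.}

\subsection{Main Contributions}
\begin{itemize}
\item We determine the capacity region for all $(\Ksf,\Usf,\Ssf,\Tsf)$
(Theorem~\ref{thm:main}). The main new ingredient is an optimal scheme for
$\Tsf\geq1$ and $\Ssf\leq\Ksf-\Usf$. The same construction covers all other
feasible parameters. It makes no random choices and needs only $\Ksf$ distinct
field elements.
\item We determine the minimum key size and show that it does not trade off
against the communication rates. For $\Tsf=0$, this proves that the key size used
in~\cite{capacity} is optimal.
\item We determine the region of communication and key rates when groups of all
sizes hold keys at the same time (Theorem~\ref{thm:mixed}).
\end{itemize}

Several ideas are taken from earlier work. Giving each member of a group its own
part of the group key comes from~\cite{source}. Sending extra key-only symbols in
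the first round, and aligning the coefficient vectors of the keys, come
from~\cite{source,capacity}. Multiplying a key by a polynomial that vanishes
outside its group is the device of pseudorandom secret sharing~\cite{prss}.
Symbols indexed by subsets and decoded in layers appear in determinant and
multilinear storage codes~\cite{determinant,moulin}, and successive interpolation
appears in staircase codes~\cite{staircase}. The converse combines the chain rule
over keys of~\cite{capacity} with an averaging argument of the kind used for
multiterminal secret keys~\cite{cn}.

\subsection{Paper Organization}
Section~\ref{sec:system} describes the model and Section~\ref{sec:main} states
the results. Section~\ref{sec:scheme} presents the scheme, and
Section~\ref{sec:conclusion} concludes. The converse and the security of the
scheme are proved in the Appendices. No proof relies on a result cited above.

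\subsection{Notation Convention}
System parameters are set in sans-serif type. We write
$[a:b]=\{a,\ldots,b\}$, which is empty if $a>b$, and $[n]=[1:n]$. The family of
$y$-element subsets of $\Ac$ is $\binom{\Ac}{y}$, and $\binom{x}{y}=0$ for
integers $0\leq x<y$. The coefficient of $x^u$ in a polynomial $f$ is $[f]_u$.
Entropies are measured in $\qsf$-ary symbols.

\section{System Model}
\label{sec:system}
Let $\Ksf\geq2$, $\Usf\in[\Ksf-1]$ and $\Tsf\geq0$. User $k\in[\Ksf]$ has an
input $W_k$, uniform on $\F_\qsf^{\Lsf}$. The prime power $\qsf$ is arbitrary and
the length $\Lsf$ may be chosen by the scheme. Each nonempty group
$\Vc\subseteq[\Ksf]$ has a key $Z_\Vc$, possibly constant. All inputs and keys are
mutually independent. For $\Ac\subseteq[\Ksf]$, let
\[
\Theta_\Ac:=\big((W_k:k\in\Ac),\ (Z_\Vc:\Vc\cap\Ac\neq\emptyset)\big)
\]
be everything that the users in $\Ac$ know. The key rate of group size $\Ssf$ is
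the average
\[
\Msf_\Ssf:=\frac{1}{\binom{\Ksf}{\Ssf}\Lsf}
\sum_{\Vc\in\binom{[\Ksf]}{\Ssf}}H(Z_\Vc).
\]
In the \emph{$(\Ksf,\Usf,\Ssf,\Tsf)$ problem}, only the groups of size $\Ssf$
have nonconstant keys. For $\Tsf=0$ this is the model of~\cite{source}. In the
\emph{mixed problem}, all groups may have keys. Keys of groups of size one then
represent private randomness.

{\it First round.}
User $k$ sends a function $X_k$ of $\Theta_{\{k\}}$, of at most $\Rsf_1\Lsf$
symbols. The server receives the messages of a set $\Uc_1$ with
$|\Uc_1|\geq\Usf$, and announces this set. We write $W=(W_1,\ldots,W_\Ksf)$ and
$X=(X_1,\ldots,X_\Ksf)$.

{\it Second round.}
User $k\in\Uc_1$ sends a function $Y_k^{\Uc_1}$ of $\Theta_{\{k\}}$ and $\Uc_1$,
of at most $\Rsf_2\Lsf$ symbols. The server receives the messages of a set
$\Uc_2\subseteq\Uc_1$ with $|\Uc_2|\geq\Usf$.

{\it Decoding.}
For all such $\Uc_1$ and $\Uc_2$, we require
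\begin{equation}
H\Big(\sum_{k\in\Uc_1}W_k\,\Big|\,(X_k:k\in\Uc_1),\,(Y_k^{\Uc_1}:k\in\Uc_2)\Big)=0.
\label{eq:dec}
\end{equation}

{\it Security.}
Messages of dropped users may still arrive late. Hence, for every $\Uc_1$ and
every $\Tc\subseteq[\Ksf]$ with $|\Tc|\leq\Tsf$, we require as in~\cite{zhaosun}
\begin{equation}
I\Big(W;\ X,\,(Y_k^{\Uc_1}:k\in\Uc_1)\,\Big|\,\sum_{k\in\Uc_1}W_k,\ \Theta_\Tc\Big)=0.
\label{eq:sec}
\end{equation}

{\it Objective.}
A tuple is achievable if some scheme satisfies~\eqref{eq:dec} and~\eqref{eq:sec}
with rates no larger than its entries. Let $\Rc^\star_\Ssf$ be the closure of the
set of achievable triples $(\Rsf_1,\Rsf_2,\Msf_\Ssf)$ in the
$(\Ksf,\Usf,\Ssf,\Tsf)$ problem. Let $\Rc^\star_{\rm mix}$ be the closure of the
set of achievable tuples $(\Rsf_1,\Rsf_2,\Msf_1,\ldots,\Msf_\Ksf)$ in the mixed
problem.

\section{Main Results}
\label{sec:main}
For $\Tsf<\Usf$ and $\Ssf\in[\Ksf-\Tsf]$, define
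\begin{equation}
\Asf_\Ssf:=\binom{\Ksf-\Tsf-1}{\Ssf-1},\qquad
\Dsf_\Ssf:=\binom{\Ksf-\Tsf-1}{\Ssf-1}-\binom{\Ksf-\Usf-1}{\Ssf-1}.
\label{eq:AD}
\end{equation}
Then $\Dsf_1=0$, and $\Dsf_\Ssf>0$ for $\Ssf\in[2:\Ksf-\Tsf]$.

\begin{thm}
\label{thm:main}
In the $(\Ksf,\Usf,\Ssf,\Tsf)$ problem, a secure aggregation scheme exists if and
only if $\Tsf<\Usf$ and $2\leq\Ssf\leq\Ksf-\Tsf$. In that case,
\begin{equation}
\Rc^\star_\Ssf=\left\{(\Rsf_1,\Rsf_2,\Msf_\Ssf):\
\Rsf_1\geq\frac{\Asf_\Ssf}{\Dsf_\Ssf},\ \
\Rsf_2\geq\frac{1}{\Usf-\Tsf},\ \
\Msf_\Ssf\geq\frac{\Ssf}{\Dsf_\Ssf}\right\}.
\label{eq:region}
\end{equation}
The corner point is attained by an explicit linear scheme on
$(\Usf-\Tsf)\Dsf_\Ssf$ input symbols over any extension of $\F_\qsf$ with at
least $\Ksf$ elements.
\hfill$\square$
\end{thm}

The scheme is given in Section~\ref{sec:scheme} and the converse in
Appendix~\ref{app:converse}.

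For $\Tsf=0$, the first two inequalities in~\eqref{eq:region} are the region
of~\cite{capacity}. If also $\Ssf>\Ksf-\Usf$, they are the main theorem
of~\cite{source}. For any $\Tsf$, the first round rate can equal $1$ exactly when
$\Ksf-\Usf<\Ssf\leq\Ksf-\Tsf$, the range considered in~\cite{collusion}.

The region~\eqref{eq:region} is also that of the $(\Ksf-\Tsf,\Usf-\Tsf,\Ssf,0)$
problem. Thus protection against $\Tsf$ \emph{unknown} colluding users costs no
more than deleting $\Tsf$ \emph{known} users who never drop out. That it costs at
least this much follows by conditioning on the colluding users, so the bound on
$\Rsf_1$ alone can be derived from~\cite{capacity}. The difficulty is to meet the
bound for all colluding sets with one scheme.

One might hope to save keys or communication by coding jointly over keys of
different group sizes. The next theorem shows that this never helps.

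\begin{thm}
\label{thm:mixed}
If $\Tsf\geq\Usf$, then $\Rc^\star_{\rm mix}$ is empty. If $\Tsf<\Usf$, a
nonnegative tuple $(\Rsf_1,\Rsf_2,\Msf_1,\ldots,\Msf_\Ksf)$ belongs to
$\Rc^\star_{\rm mix}$ if and only if $\Rsf_2\geq1/(\Usf-\Tsf)$ and there are
numbers $\lambda_2,\ldots,\lambda_{\Ksf-\Tsf}\geq0$ with sum $1$ such that
\begin{equation}
\Rsf_1\geq\sum_{\Ssf=2}^{\Ksf-\Tsf}\lambda_\Ssf\frac{\Asf_\Ssf}{\Dsf_\Ssf},
\qquad
\Msf_\Ssf\geq\lambda_\Ssf\frac{\Ssf}{\Dsf_\Ssf}\quad
\text{for all }\Ssf\in[2:\Ksf-\Tsf].
\label{eq:mixed}
\end{equation}
\hfill$\square$
\end{thm}

For achievability with rational $\lambda_\Ssf$, cut each input into segments of
lengths $\lambda_\Ssf\Lsf$ and apply the scheme of Theorem~\ref{thm:main} to each
segment with independent keys. Irrational weights follow by taking the closure.
The converse is proved in Appendix~\ref{app:converse}.

In particular, private randomness and keys of groups larger than $\Ksf-\Tsf$ do
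not enlarge the region. In our scheme all keys of one group size have the same
length. Both theorems therefore remain true if $\Msf_\Ssf$ is defined by the
largest key instead of the average.

\section{Achievability of Theorem~\ref{thm:main}: An Explicit Secure Aggregation Scheme}
\label{sec:scheme}
Assume $\Tsf<\Usf$ and $2\leq\Ssf\leq\Ksf-\Tsf$, and put $s:=\Ssf-1$. Let $\F$ be
a finite extension of $\F_\qsf$ with $|\F|\geq\Ksf$. Viewing blocks of input
symbols as elements of $\F$ preserves sums and rates, so in this section a symbol
is an element of $\F$. Fix distinct $\alpha_1,\ldots,\alpha_\Ksf\in\F$ and a
generator $\theta$ of the multiplicative group of $\F$.

In outline, the masks are arrays indexed by $s$-tuples of polynomial degrees. In
the second round, user $j$ evaluates at $\alpha_j$ some polynomials built from
the sum of the masks. The coefficients of these polynomials in degrees below
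$\Tsf$ provide the protection against collusion. Those in degrees $\Tsf$ to
$\Usf-1$ carry new information. Those in degrees $\Usf$ and above are already
known when the server needs them, so that $\Usf$ evaluations suffice.

\subsection{Coefficients of the Keys}
Define the sets of degrees
\[
\Omega:=[0:\Ksf-2],\qquad \Omega_1:=[\Tsf:\Usf-1],\qquad \Omega_2:=[\Usf:\Ksf-2],
\]
and let $\Pc$ be the space of polynomials over $\F$ of degree at most $\Ksf-2$.
For $f_1,\ldots,f_s\in\Pc$, define the array
$f_1\wedge\cdots\wedge f_s:\Omega^s\to\F$ by
\[
(f_1\wedge\cdots\wedge f_s)(u_1,\ldots,u_s):=\det\big([f_i]_{u_h}\big)_{i,h\in[s]}.
\]
This expression is multilinear and alternating in $f_1,\ldots,f_s$. It is also
alternating in $u_1,\ldots,u_s$: it vanishes if two indices are equal, and it
changes sign if two indices are exchanged. For $\Vc\in\binom{[\Ksf]}{\Ssf}$, let
\begin{equation}
p_\Vc(x):=\prod_{j\in[\Ksf]\setminus\Vc}(x-\alpha_j),\qquad
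a_\Vc:=p_\Vc\wedge xp_\Vc\wedge\cdots\wedge x^{s-1}p_\Vc .
\label{eq:aV}
\end{equation}
The last factor has degree $(s-1)+(\Ksf-\Ssf)=\Ksf-2$, so $a_\Vc$ is well
defined.

Let $\Is:=\binom{\Omega_1\cup\Omega_2}{s}$. We identify $\Ic\in\Is$ with the
increasing tuple $(i_1,\ldots,i_s)$ of its elements, and we call
$|\Ic\cap\Omega_1|$ its \emph{level}. If $\Ic$ has level $n$, then
$\Ic\cap\Omega_1=\{i_1,\ldots,i_n\}$. Let $\Is^+$ consist of the sets of positive
level. Since $|\Omega_1|=\Usf-\Tsf$ and $|\Omega_2|=\Ksf-\Usf-1$, we have
\begin{equation}
|\Is|=\Asf_\Ssf,\qquad |\Is^+|=\Dsf_\Ssf .
\label{eq:count}
\end{equation}
Finally, $\Ic[h\to u]$ is the tuple obtained from $\Ic$ by replacing $i_h$ with
$u$, without reordering.

We first illustrate the scheme in a case with small groups and collusion.

\begin{example}[$(\Ksf,\Usf,\Ssf,\Tsf)=(6,3,3,1)$]
Here $\Omega=[0:4]$, $\Omega_1=\{1,2\}$ and $\Omega_2=\{3,4\}$. The family $\Is$
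consists of the six pairs in $[4]$, and only $\{3,4\}$ has level $0$. Each
$p_\Vc$ is a cubic, and
\begin{equation}
\sum_{u=0}^4a_\Vc(u,v)\,x^u=\big([p_\Vc]_{v-1}-[p_\Vc]_v\,x\big)\,p_\Vc(x),
\label{eq:exvanish}
\end{equation}
where $[p_\Vc]_{-1}=0$. Each key consists of six symbols $Z_{\Vc,k,r}$, with
$k\in\Vc$ and $r\in\{1,2\}$. User $k$ forms the two masks
$N_{k,r}=\sum_{\Vc\ni k}Z_{\Vc,k,r}\,a_\Vc$.

{\it First round.}
User $k$ sends the twelve symbols $N_{k,r}(\Ic)$, for $\Ic\in\Is$ and
$r\in\{1,2\}$, after adding its ten input symbols to those with
$\Ic\neq\{3,4\}$. Put $N_r=\sum_{k\in\Uc_1}N_{k,r}$. The server now knows
$N_1(3,4)$ and $N_2(3,4)$.

{\it Second round.}
User $j$ sends the values at $\alpha_j$ of the five polynomials
\begin{align*}
P_{\{i,v\}}(x)&=\sum_{u=0}^4N_i(u,v)\,x^u,\qquad i\in\{1,2\},\ v\in\{3,4\},\\
P_{\{1,2\}}(x)&=\sum_{u=0}^4\big(N_1(u,2)+\theta N_2(1,u)\big)\,x^u .
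\end{align*}
By~\eqref{eq:exvanish}, the keys that user $j$ does not hold drop out of these
values.

{\it Decoding.}
The coefficients of $x^3$ and $x^4$ in $P_{\{i,v\}}$ are $0$ or $\pm N_i(3,4)$.
Three evaluations therefore determine $P_{\{i,v\}}$, and with it $N_i(1,v)$ and
$N_i(2,v)$. These symbols give the coefficients of $x^3$ and $x^4$ in
$P_{\{1,2\}}$. Three evaluations then determine $P_{\{1,2\}}$, whose coefficients
of $x$ and $x^2$ are $N_1(1,2)$ and $\theta N_2(1,2)$. The server can now remove
all ten masking symbols.

The rates are $(\Rsf_1,\Rsf_2,\Msf_3)=(6/5,\,1/2,\,3/5)$. Without collusion, the
optimal first round rate would be $10/9$.
\hfill$\square$
\end{example}

\subsection{The General Scheme}
\label{sub:general}
Index the $(\Usf-\Tsf)\Dsf_\Ssf$ symbols of $W_k$ as $W_{k,r}(\Ic)$, with
$r\in\Omega_1$ and $\Ic\in\Is^+$. Set $W_{k,r}(\Ic):=0$ for $\Ic$ of level $0$.
The key $Z_\Vc$ consists of independent uniform symbols $Z_{\Vc,k,r}$, with
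$k\in\Vc$ and $r\in\Omega_1$. Define the masks
\begin{equation}
N_{k,r}:=\sum_{\Vc\in\binom{[\Ksf]}{\Ssf}:\,k\in\Vc}Z_{\Vc,k,r}\,a_\Vc,
\qquad
N_r:=\sum_{k\in\Uc_1}N_{k,r}.
\label{eq:masks}
\end{equation}
All of them are alternating arrays on $\Omega^s$.

{\it First round.}
User $k$ sends
\begin{equation}
X_{k,r}(\Ic):=W_{k,r}(\Ic)+N_{k,r}(\Ic),\qquad r\in\Omega_1,\ \Ic\in\Is .
\label{eq:X}
\end{equation}

{\it Second round.}
For $\Ic=(i_1,\ldots,i_s)$ of level $n\geq1$, define
\begin{equation}
P_\Ic(x):=\sum_{u\in\Omega}x^u\sum_{h=1}^{n}\theta^{h-1}N_{i_h}\big(\Ic[h\to u]\big).
\label{eq:P}
\end{equation}
User $j\in\Uc_1$ sends $Y_j^{\Uc_1}:=\big(P_\Ic(\alpha_j):\Ic\in\Is^+\big)$.

By~\eqref{eq:count}, the two messages have $(\Usf-\Tsf)\Asf_\Ssf$ and $\Dsf_\Ssf$
symbols, and a key has $(\Usf-\Tsf)\Ssf$ symbols. Dividing by
$(\Usf-\Tsf)\Dsf_\Ssf$ gives the corner point of~\eqref{eq:region}. It remains to
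check that the scheme is encodable, decodable and secure.

\paragraph*{Encodability}
The message~\eqref{eq:X} uses only keys of groups containing $k$. For the second
round, let $j\notin\Vc$. The coefficient of $Z_{\Vc,k,r}$ in $P_\Ic(\alpha_j)$ is
a linear combination of sums of the form
\[
\sum_{u\in\Omega}\alpha_j^u\,a_\Vc\big(\Ic[h\to u]\big).
\]
A determinant is linear in its $h$-th column. Hence this sum is a determinant
whose $h$-th column is $\big(\alpha_j^{i-1}p_\Vc(\alpha_j)\big)_{i\in[s]}$. That
column is zero, because $p_\Vc(\alpha_j)=0$. Thus $Y_j^{\Uc_1}$ depends only on
keys held by user $j$.

\paragraph*{Decodability}
We show by induction on $n$ that the server can compute $N_r(\Ic)$ for all
$r\in\Omega_1$ and all $\Ic\in\Is$ of level $n$. For $n=0$ we have
$N_r(\Ic)=\sum_{k\in\Uc_1}X_{k,r}(\Ic)$. Let $n\geq1$, and assume the claim for
level $n-1$.

{\it First step: the polynomials.}
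Let $\Ic$ have level $n$, and let $u\in\Omega_2$ and $h\in[n]$. The tuple
$\Ic[h\to u]$ either has a repeated entry or is a rearrangement of a set of level
$n-1$. In both cases $N_{i_h}(\Ic[h\to u])$ is known. So the server knows every
coefficient of $P_\Ic$ of degree at least $\Usf$. The rest of $P_\Ic$ has degree
less than $\Usf$ and is determined by the values $P_\Ic(\alpha_j)$, $j\in\Uc_2$.
The server thus obtains $P_\Ic$ for every $\Ic$ of level $n$.

{\it Second step: the symbols $N_r(\Ic)$ with $r\in\Ic$.}
Let $r=i_h$ with $h\in[n]$. In the coefficient of $x^r$ in~\eqref{eq:P}, every
term except the $h$-th has a repeated index. Hence
\[
[P_\Ic]_r=\theta^{h-1}N_r(\Ic).
\]

{\it Third step: the symbols $N_r(\Ic)$ with $r\notin\Ic$.}
Let $\Jc:=\Ic\cup\{r\}=\{j_1<\cdots<j_{s+1}\}$, so that
$\Jc\cap\Omega_1=\{j_1,\ldots,j_{n+1}\}$. The wanted symbol is, up to sign, one of
\[
y_t:=(-1)^tN_{j_t}\big(\Jc\setminus\{j_t\}\big),\qquad t\in[n+1].
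\]
For $m\in[n+1]$, the set $\Jc\setminus\{j_m\}$ has level $n$, so its polynomial
is known. We compute the coefficient of $x^{j_m}$ in that polynomial. The element
$j_t$ has position $t$ in $\Jc\setminus\{j_m\}$ if $t<m$, and position $t-1$ if
$t>m$. After $j_t$ is replaced with $j_m$, sorting the tuple into
$\Jc\setminus\{j_t\}$ takes $|t-m|-1$ adjacent transpositions, and so contributes
the sign $(-1)^{t+m-1}$. Therefore the server knows
\begin{equation}
b_m:=(-1)^{m-1}\big[P_{\Jc\setminus\{j_m\}}\big]_{j_m}
=\sum_{t=1}^{m-1}\theta^{t-1}y_t+\sum_{t=m+1}^{n+1}\theta^{t-2}y_t,
\qquad m\in[n+1].
\label{eq:block}
\end{equation}
This square linear system is invertible. Indeed,
\[
b_{m+1}-b_m=\theta^{m-1}(y_m-y_{m+1}),\qquad m\in[n].
\]
If all $b_m$ vanish, then all $y_t$ have a common value $y$, and
$0=b_{n+1}=(1+\theta+\cdots+\theta^{n-1})\,y$. Now
$n+1\leq|\Omega_1|\leq\Ksf-1$, so $1\leq n<|\F|-1$. Since $\theta$ has order
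$|\F|-1$, we get $\theta^n\neq1$, and hence
$1+\theta+\cdots+\theta^{n-1}\neq0$. Thus $y=0$. This completes the induction.

The server finally computes
\[
\sum_{k\in\Uc_1}W_{k,r}(\Ic)=\sum_{k\in\Uc_1}X_{k,r}(\Ic)-N_r(\Ic)
\]
for all $r\in\Omega_1$ and $\Ic\in\Is^+$, which proves~\eqref{eq:dec}.

\paragraph*{Security}
The constraint~\eqref{eq:sec} is proved in Appendix~\ref{app:security}. The proof
shows that the keys unknown to the colluding users can absorb any change of the
other inputs that preserves the sum. It holds for every joint distribution of the
inputs.

\section{Conclusions}
\label{sec:conclusion}
We determined the optimal communication and key rates of secure aggregation with
uncoded groupwise keys, for every group size and every number of dropped and
colluding users. This settles jointly the two problems left open
in~\cite{source}. One explicit scheme attains all three optimal rates, and time
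sharing among its instances is optimal when several group sizes are available.

Two questions are not addressed here. One is the capacity region when only the
groups in a prescribed, asymmetric family may hold keys. The other is whether the
optimal rates can be attained with much shorter inputs, since the length
$(\Usf-\Tsf)\Dsf_\Ssf$ used here can be exponential in $\Ksf$.

\appendices

\section{Proof of the Converse for Theorems~\ref{thm:main} and~\ref{thm:mixed}}
\label{app:converse}
Consider any scheme for the mixed problem that satisfies~\eqref{eq:dec}
and~\eqref{eq:sec}.

\subsection{Consequences of Decodability and Security}
Let $|\Uc|=\Usf$ and $k\notin\Uc$. Apply~\eqref{eq:dec} with
$\Uc_1=\Uc\cup\{k\}$ and $\Uc_2=\Uc$. The inputs and messages of the users in
$\Uc$ are functions of $\Theta_\Uc$, so
\begin{equation}
H(W_k\mid X_k,\Theta_\Uc)=0.
\label{eq:exposed}
\end{equation}
If $\Tsf\geq\Usf$, then~\eqref{eq:sec} with $\Uc_1=\Tc=\Uc$ gives
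$H(W_k\mid X_k,\Theta_\Uc)=H(W_k\mid\Theta_\Uc)=\Lsf$. This
contradicts~\eqref{eq:exposed}, so no scheme exists.

From now on let $\Tsf<\Usf$, and fix a set $\Tc$ of size $\Tsf$. We claim that
\begin{equation}
I(W;X\mid\Theta_\Tc)=0.
\label{eq:indep}
\end{equation}
Choose $k\notin\Tc$, and put $\Sigma=\sum_{i\in[\Ksf]}W_i$ and
$\Sigma'=\Sigma-W_k$. By~\eqref{eq:sec} with $\Uc_1=[\Ksf]$,
\[
I(W;X\mid\Theta_\Tc)=I(\Sigma;X\mid\Theta_\Tc)
\leq I(\Sigma;\Sigma'\mid\Theta_\Tc)+I(\Sigma;X\mid\Sigma',\Theta_\Tc).
\]
The first term on the right is zero, because $W_k$ is uniform and independent of
$(\Sigma',\Theta_\Tc)$. The second is zero by~\eqref{eq:sec} with
$\Uc_1=[\Ksf]\setminus\{k\}$. This proves~\eqref{eq:indep}.

\subsection{The Second Round Rate}
This bound is due to Zhao and Sun~\cite{zhaosun}, and we include the short proof.
Take $\Uc_1=\Uc_2=\Uc$ with $\Uc\supset\Tc$ and $|\Uc|=\Usf$.
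By~\eqref{eq:indep} and then~\eqref{eq:dec},
\[
\Lsf=H\Big(\sum_{k\in\Uc}W_k\,\Big|\,X,\Theta_\Tc\Big)
\leq H\big((Y_k^{\Uc}:k\in\Uc)\mid X,\Theta_\Tc\big)
\leq(\Usf-\Tsf)\Rsf_2\Lsf,
\]
where the last step holds because $\Theta_\Tc$ determines the messages of the
users in $\Tc$.

\subsection{The First Round Rate and the Key Rates}
Order the nonempty subsets of $[\Ksf]\setminus\Tc$ in any way, and let
$Z_{\prec\Vc}$ be the keys of the subsets that precede $\Vc$. For each such
subset $\Vc$, define
\[
\xi_\Vc:=I(X;Z_\Vc\mid W,\Theta_\Tc,Z_{\prec\Vc}),\qquad\text{so that}\qquad
0\leq\xi_\Vc\leq H(Z_\Vc).
\]
Sums over $\Vc$ below range over these subsets. Together with $W$ and
$\Theta_\Tc$, their keys determine $X$. By~\eqref{eq:indep} and the chain rule,
\begin{equation}
\sum_\Vc\xi_\Vc=H(X\mid W,\Theta_\Tc)=H(X\mid\Theta_\Tc)\leq(\Ksf-\Tsf)\Rsf_1\Lsf .
\label{eq:sumxi}
\end{equation}

\begin{lem}
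\label{lem:xi}
The numbers $\xi_\Vc$ satisfy
\begin{equation}
\sum_\Vc\frac{\Dsf_{|\Vc|}}{\Asf_{|\Vc|}}\,\xi_\Vc\geq(\Ksf-\Tsf)\Lsf .
\label{eq:xi}
\end{equation}
\end{lem}
\begin{proof}
Let $\Uc\supset\Tc$ have size $\Usf$. We bound $H(X\mid\Theta_\Uc)$ from both
sides. For $k\in\Uc$, the message $X_k$ is a function of $\Theta_\Uc$. Also,
$\Theta_\Tc$ is a function of $\Theta_\Uc$. Hence
\begin{equation}
H(X\mid\Theta_\Uc)\leq\sum_{k\notin\Uc}H(X_k\mid X_1,\ldots,X_{k-1},\Theta_\Tc).
\label{eq:upper}
\end{equation}
By~\eqref{eq:exposed}, the pair $(X,\Theta_\Uc)$ determines $W$. Therefore
\begin{subequations}
\begin{align}
H(X\mid\Theta_\Uc)&=H(W\mid\Theta_\Uc)+H(X\mid W,\Theta_\Uc)\\
&=(\Ksf-\Usf)\Lsf+\sum_{\Vc:\,\Vc\cap\Uc=\emptyset}
I(X;Z_\Vc\mid W,\Theta_\Uc,Z_{\prec\Vc})\label{eq:chain}\\
&\geq(\Ksf-\Usf)\Lsf+\sum_{\Vc:\,\Vc\cap\Uc=\emptyset}\xi_\Vc .\label{eq:lower}
\end{align}
\end{subequations}
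Here~\eqref{eq:chain} is the chain rule over the keys that are not part of
$\Theta_\Uc$. For~\eqref{eq:lower}, note that $Z_\Vc$ is independent of
$(W,\Theta_\Uc,Z_{\prec\Vc})$. The corresponding term in~\eqref{eq:chain} thus
equals
\[
H(Z_\Vc)-H(Z_\Vc\mid X,W,\Theta_\Uc,Z_{\prec\Vc})
\geq H(Z_\Vc)-H(Z_\Vc\mid X,W,\Theta_\Tc,Z_{\prec\Vc})=\xi_\Vc .
\]

Now choose $\Uc$ uniformly among the sets of size $\Usf$ that contain $\Tc$, and
put $\rho:=(\Ksf-\Usf)/(\Ksf-\Tsf)>0$. Each $k\notin\Tc$ lies outside $\Uc$ with
probability $\rho$. So the right side of~\eqref{eq:upper} has mean
$\rho H(X\mid\Theta_\Tc)=\rho\sum_\Vc\xi_\Vc$. A set
$\Vc\subseteq[\Ksf]\setminus\Tc$ of size $\Ssf$ avoids $\Uc$ with probability
\[
\binom{\Ksf-\Usf}{\Ssf}\Big/\binom{\Ksf-\Tsf}{\Ssf}
=\rho\Big(1-\frac{\Dsf_\Ssf}{\Asf_\Ssf}\Big).
\]
Averaging~\eqref{eq:upper} and~\eqref{eq:lower} gives
\[
(\Ksf-\Usf)\Lsf+\rho\sum_\Vc\Big(1-\frac{\Dsf_{|\Vc|}}{\Asf_{|\Vc|}}\Big)\xi_\Vc
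\leq\rho\sum_\Vc\xi_\Vc,
\]
which is~\eqref{eq:xi}.
\end{proof}

The numbers $\xi_\Vc$ depend on $\Tc$. Let $\mathbb E$ denote the average over
all $\Tc$ of size $\Tsf$, and for $\Ssf\in[2:\Ksf-\Tsf]$ put
\[
\mu_\Ssf:=\frac{\Dsf_\Ssf}{\Asf_\Ssf(\Ksf-\Tsf)\Lsf}\
\mathbb E\Big[\sum_{\Vc\in\binom{[\Ksf]\setminus\Tc}{\Ssf}}\xi_\Vc\Big].
\]
Since $\Dsf_1=0$, Lemma~\ref{lem:xi} gives $\sum_\Ssf\mu_\Ssf\geq1$.
By~\eqref{eq:sumxi}, we have
$\sum_\Ssf\mu_\Ssf\Asf_\Ssf/\Dsf_\Ssf\leq\Rsf_1$. A fixed group of size $\Ssf$
avoids $\Tc$ with probability $\binom{\Ksf-\Tsf}{\Ssf}/\binom{\Ksf}{\Ssf}$. Using
$\xi_\Vc\leq H(Z_\Vc)$, we obtain
\[
\mu_\Ssf\leq\frac{\Dsf_\Ssf}{\Asf_\Ssf(\Ksf-\Tsf)}\binom{\Ksf-\Tsf}{\Ssf}\Msf_\Ssf
=\frac{\Dsf_\Ssf}{\Ssf}\,\Msf_\Ssf .
\]
Hence the weights $\lambda_\Ssf:=\mu_\Ssf/\sum_{i}\mu_i$
satisfy~\eqref{eq:mixed}. The region in Theorem~\ref{thm:mixed} is closed, since
the weights range over a compact set. This proves the converse of
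Theorem~\ref{thm:mixed}.

In the $(\Ksf,\Usf,\Ssf,\Tsf)$ problem, $\Msf_i=0$ for $i\neq\Ssf$,
so~\eqref{eq:mixed} forces $\lambda_i=0$ for $i\neq\Ssf$. As the weights sum to
$1$, we must have $\Ssf\in[2:\Ksf-\Tsf]$ and $\lambda_\Ssf=1$. This proves the
converse of Theorem~\ref{thm:main}.

\section{Proof of the Security Constraint~\eqref{eq:sec} for the Proposed Scheme}
\label{app:security}
We use the notation of Section~\ref{sec:scheme}. Fix $\Uc_1$ and a set $\Tc$ with
$|\Tc|\leq\Tsf$. The essential point of the following lemma is that the arrays
$e_\Ic$ are the same for all users $k$.

\begin{lem}
\label{lem:span}
There are arrays $e_\Ic:\Omega^s\to\F$, one for each $\Ic\in\Is$, with the
following properties.
\begin{enumerate}
\item For $\Ic'\in\Is$, the entry $e_\Ic(\Ic')$ is $1$ if $\Ic'=\Ic$ and $0$
otherwise.
\item For every $k\notin\Tc$, the array $e_\Ic$ is a linear combination of the
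arrays $a_\Vc$ with $k\in\Vc$ and $\Vc\cap\Tc=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
For $u\in\Omega_1\cup\Omega_2$, let $f_u$ be $x^u$ minus its remainder modulo
$\prod_{j\in\Tc}(x-\alpha_j)$. Then $f_u\in\Pc$, and $f_u(\alpha_j)=0$ for
$j\in\Tc$. The remainder has no term of degree $\Tsf$ or more, so $f_u$ agrees
with $x^u$ in all degrees in $\Omega_1\cup\Omega_2$. For
$\Ic=(i_1,\ldots,i_s)$, put
\[
e_\Ic:=f_{i_1}\wedge\cdots\wedge f_{i_s}.
\]
The matrix defining $e_\Ic(\Ic')$ is the identity if $\Ic'=\Ic$, and it has a
zero row otherwise. This gives the first property.

Fix $k\notin\Tc$. For $j\neq k$, let
$g_j:=\prod_{i\in[\Ksf]\setminus\{k,j\}}(x-\alpha_i)\in\Pc$. Lagrange
interpolation at the $\Ksf-1$ points $\alpha_j$, $j\neq k$, gives
\[
f_u=\sum_{j\notin\Tc\cup\{k\}}\frac{f_u(\alpha_j)}{g_j(\alpha_j)}\,g_j .
\]
Hence $e_\Ic$ is a linear combination of arrays
$g_{j_1}\wedge\cdots\wedge g_{j_s}$ with distinct
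$j_1,\ldots,j_s\notin\Tc\cup\{k\}$. For one such array, let
$\Vc=\{k,j_1,\ldots,j_s\}$. Each $g_{j_h}$ is $p_\Vc$ times a polynomial of degree
$s-1$, so it lies in the span of $p_\Vc,xp_\Vc,\ldots,x^{s-1}p_\Vc$. Therefore
$g_{j_1}\wedge\cdots\wedge g_{j_s}$ is a scalar multiple of $a_\Vc$. This gives
the second property.
\end{proof}

Let $w$ and $w'$ be two values of $W$ that agree on $\Tc$ and have the same sum
over $\Uc_1$. Put $d:=w-w'$, indexed as in Section~\ref{sub:general}. By the
second property in Lemma~\ref{lem:span}, for every $k\in[\Ksf]$ and
$r\in\Omega_1$ there are scalars $\delta_{\Vc,k,r}$, equal to zero whenever
$\Vc\cap\Tc\neq\emptyset$, such that
\begin{equation}
\sum_{\Vc\ni k}\delta_{\Vc,k,r}\,a_\Vc=\sum_{\Ic\in\Is}d_{k,r}(\Ic)\,e_\Ic .
\label{eq:shift}
\end{equation}
For $k\in\Tc$ both sides are zero. Different pairs $(k,r)$ involve different key
symbols, so these scalars together form one vector $\delta$ in the space of key
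values.

For any value $z$ of the keys, compare the execution with $(w,z)$ to the
execution with $(w',z+\delta)$.
\begin{itemize}
\item The colluding users have the same inputs and keys in both executions.
\item By~\eqref{eq:shift} and the first property in Lemma~\ref{lem:span}, the
mask $N_{k,r}(\Ic)$ increases by $d_{k,r}(\Ic)$ for each $\Ic\in\Is$. The input
symbol decreases by the same amount, so $X$ is unchanged.
\item The whole array $N_r$ increases by
$\sum_{\Ic\in\Is}\big(\sum_{k\in\Uc_1}d_{k,r}(\Ic)\big)e_\Ic=0$. By~\eqref{eq:P},
all second round messages are unchanged.
\end{itemize}
The keys are uniform and independent of the inputs, and $z\mapsto z+\delta$ is a
bijection. Hence the conditional distribution of
$\big(X,(Y_k^{\Uc_1}:k\in\Uc_1),\Theta_\Tc\big)$ given $W=w$ depends on $w$ only
through $\sum_{k\in\Uc_1}w_k$ and $(w_k:k\in\Tc)$. In other words,
\[
I\Big(W;\ X,\,(Y_k^{\Uc_1}:k\in\Uc_1),\,\Theta_\Tc\,\Big|\,
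\sum_{k\in\Uc_1}W_k,\ (W_k:k\in\Tc)\Big)=0 .
\]
The chain rule now gives~\eqref{eq:sec}.

\end{document}
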